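# Functoriality of Legendrian and transverse invariants under symplectic cobordisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the link Floer cobordism map of a symplectic surface in a strong symplectic cobordism preserves the transverse invariant of null-homologous links, in both the minus and hat theories. The genus is arbitrary, and neither exactness nor a Weinstein structure is required. It follows that the LOSS and GRID invariants, and in characteristic two the Legendrian invariant in monopole knot homology, are functorial under Lagrangian cobordisms of any genus, decomposable or not. We also deduce that the Ozsváth–Szabó contact invariant is natural under strong symplectic cobordisms.

## 1. Introduction

An invariant of Legendrian or transverse knots obstructs cobordisms once it is known to be functorial. Baldwin and Sivek [BS1] showed that a Lagrangian concordance in a symplectization gives a map on monopole knot homology preserving their Legendrian invariant $\mathcal L$, and they predicted the same for exact Lagrangian cobordisms of higher genus. They later transferred the concordance result to the hat version of the LOSS invariant [BS2].

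Subsequent work treats cobordisms assembled from standard pieces. Golla and Juhász [GJ] handled regular Lagrangian concordances in Weinstein cobordisms. Baldwin, Lidman and Wong [BLW] handled decomposable Lagrangian cobordisms in the symplectization of $\mathbb R^3$, and Tovstopyat-Nelip [TN2] extended this to Weinstein cobordisms. The strongest such result known to us is due to Juhász, Miller and Zemke [JMZ]: the link cobordism maps preserve the transverse invariant for ascending surfaces with positive critical points in Weinstein cobordisms.

In this paper we remove the assumption that the surface or the 4-manifold decomposes into such pieces. We state the results below and then outline the proof.

### 1.1. The transverse invariant

A *strong symplectic cobordism* from $(Y_-,\xi_-)$ to $(Y_+,\xi_+)$ is a compact symplectic 4-manifold $(W,\omega)$ with $\partial W=Y_+\sqcup -Y_-$, where $\omega$ has a primitive $\lambda$ near $\partial W$ that restricts to contact forms for $\xi_\pm$. We take $W$ and $Y_\pm$ connected and nonempty, and write $\mathfrak s_\omega$ for the canonical $\mathrm{Spin}^c$ structure. A *symplectic cobordism* between transverse links $T_\pm\subset Y_\pm$ is a properly embedded symplectic surface $\Sigma\subset W$, tangent to the Liouville field near $\partial W$, with $\partial\Sigma=T_+\sqcup -T_-$.

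The link cobordism maps depend on a decoration, which divides $\Sigma$ into subsurfaces $\Sigma_{\mathbf w}$ and $\Sigma_{\mathbf z}$. Call the decoration *rooted* if each component of $\Sigma_{\mathbf w}$ is a disk meeting $T_+$ in exactly one arc. Rooted decorations exist whenever every component of $\Sigma$ meets $Y_+$. By Stokes' theorem, this is automatic when $W$ is a Liouville cobordism.

Let $\mathcal T$ and $\widehat{\mathcal T}$ be the minus and hat transverse invariants of [LOSS, BVV].

**Theorem 1.1.** *Let $(W,\omega)$ be a strong symplectic cobordism. Let $\Sigma\subset W$ be a symplectic cobordism, with a rooted decoration, between nonempty null-homologous transverse links $T_-$ and $T_+$. Then the link cobordism maps satisfy*
$$F_{W,\Sigma,\mathfrak s_\omega}(\mathcal T(T_+))=\mathcal T(T_-),\qquad \widehat F_{W,\Sigma,\mathfrak s_\omega}(\widehat{\mathcal T}(T_+))=\widehat{\mathcal T}(T_-).$$

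### 1.2. Legendrian and contact invariants

The LOSS invariant of a Legendrian link is the transverse invariant of its positive pushoff. For null-homologous knots and in characteristic two, the next result confirms the prediction of [BS1], without the exactness hypothesis.

**Corollary 1.2.** *Let $L$ be an oriented Lagrangian cobordism, in a strong symplectic cobordism $W$, between nonempty null-homologous Legendrian links $\Lambda_\pm$. Suppose every component of $L$ meets $Y_+$. For any rooted decoration, the maps of $(W,L,\mathfrak s_\omega)$ send the minus and hat LOSS invariants of $\Lambda_+$ to those of $\Lambda_-$. If $\Lambda_\pm$ are knots, there is also a map*
$$\underline{KHM}(-Y_+,\Lambda_+)\to\underline{KHM}(-Y_-,\Lambda_-)$$
*over the Novikov field of characteristic two which sends $\mathcal L(\Lambda_+)$ to $\mathcal L(\Lambda_-)$.*

In particular, the computable obstruction of [BLW] does not need decomposability.

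**Corollary 1.3.** *Let $\Lambda_\pm$ be Legendrian knots in $(\mathbb R^3,\xi_{std})$. If one of the GRID invariants $\widehat\lambda^+,\widehat\lambda^-$ vanishes for $\Lambda_+$ but not for $\Lambda_-$, then there is no connected oriented Lagrangian cobordism from $\Lambda_-$ to $\Lambda_+$.*

Echeverria [Ec] proved that the monopole contact invariant is natural under strong symplectic cobordisms. The Heegaard Floer analogue is posed as a question in [HT] and is still described as unavailable in [Ii]. It also follows from Theorem 1.1.

**Corollary 1.4.** *For every strong symplectic cobordism $W$ and every path between the basepoints, $\widehat F_{W,\mathfrak s_\omega}(\widehat c(\xi_+))=\widehat c(\xi_-)$. Hence also $F^+_{W,\mathfrak s_\omega}(c^+(\xi_+))=c^+(\xi_-)$.*

### 1.3. Outline of the proof

Using Donaldson's method [Do], we find a second symplectic surface $D\subset W$ whose ends are bindings of supporting open books. This combines the open book construction of Giroux and Mohsen [Gi] with a version of Donaldson's theorem for manifolds with boundary (compare [Pr]). Attaching and removing Weinstein 1-handles turns both $\Sigma$ and $D$ into annuli.

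The invariant of a binding generates a one-dimensional Alexander grading. So Theorem 1.1 for $D$ only asks whether a map $\mathbb F\to\mathbb F$ is nonzero. To decide this, we perform a symplectic surgery along $D$ that makes the negative end Stein fillable, and then use Ozsváth and Szabó's nonvanishing theorem for closed symplectic manifolds, as Ghiggini does in [Gh]. The surgery is an inflation followed by a symplectic cut, and on the ends it is Gay's transverse surgery [Ga]. The idea of replacing a neighborhood of a concordance is also central in [BS1].

Finally, we pass from $D$ to $\Sigma$ through the link $T\cup\partial D$. This step is inspired by the description of $\mathcal T$ in terms of a braid axis in [BVV, TN1].

### 1.4. Future work

Our proof needs Alexander gradings and works over $\mathbb F=\mathbb Z/2$. It says nothing about homologically essential knots or integer coefficients, so it does not recover the concordance theorem of [BS1] in those cases. We leave these extensions open.

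### 1.5. Organization

Section 2 collects background. Section 3 contains the symplectic constructions. Section 4 treats concordances between bindings. We prove Theorem 1.1 in Section 5 and the corollaries in Section 6.

## 2. Preliminaries

### 2.1. Link cobordism maps

Each link component carries one $w$ and one $z$ basepoint. As in [JMZ], $CFL^-$ counts disks that avoid $\mathbf w$, weighted by $v^{n_{\mathbf z}}$, and the hat complex is its quotient by $v$. We abbreviate $HFL^-(-Y,-T)$ to $HFL^-(T)$. Read upside down, a decorated cobordism gives maps [Z1]
$$F_{W,\Sigma,\mathfrak s}:HFL^-(T_+)\to HFL^-(T_-).$$
A composite of two such maps is the sum of the maps of the union, taken over all $\mathrm{Spin}^c$ structures with the given restrictions. This sum has a single term if the first cohomology of either piece surjects onto that of their common boundary.

A *concordance* is an annulus decorated by two arcs joining its ends. Its map is a composite of the maps of 4-dimensional handles attached away from the knot. Setting $v=1$ gives the map on $\widehat{HF}$ for a path in $\Sigma_{\mathbf w}$.

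A Seifert surface determines an Alexander grading. We normalize it so that $v$ has degree $-1$, which is the negative of the convention in [Z2]. Let $\widehat\Sigma$ be $\Sigma$ closed up with the chosen Seifert surfaces. By [Z2, Theorem 1.4],
$$\deg F_{W,\Sigma,\mathfrak s}=\tfrac12\big(\widehat\Sigma^2-\langle c_1(\mathfrak s),\widehat\Sigma\rangle+\chi(\Sigma_{\mathbf z})-\chi(\Sigma_{\mathbf w})\big).\tag{2.1}$$
For a symplectic concordance, splitting $TW|_\Sigma$ into tangent and normal bundles gives $\langle c_1(\omega),\widehat\Sigma\rangle-\widehat\Sigma^2=sl(T_+)-sl(T_-)$. In that case
$$\deg F_{W,\Sigma,\mathfrak s_\omega}=\tfrac12\big(sl(T_-)-sl(T_+)\big).\tag{2.2}$$

**Lemma 2.1.** *Let $(\widetilde W,\widetilde\Sigma)$ be the blowup at a point of a concordance $\Sigma$, with exceptional class $e$ satisfying $\widetilde\Sigma\cdot e=1$. Suppose $\tilde{\mathfrak s}$ agrees with $\mathfrak s$ away from the blowup. Then $F_{\widetilde W,\widetilde\Sigma,\tilde{\mathfrak s}}$ equals $F_{W,\Sigma,\mathfrak s}$, $vF_{W,\Sigma,\mathfrak s}$ or $0$, according as $\langle c_1(\tilde{\mathfrak s}),e\rangle$ is $1$, $-1$ or neither.*

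*Proof.* Center the blowup on a dividing arc, and cut along a small 3-sphere around it. By the composition law, the blowup multiplies the map by an element $p(v)\in HFL^-(\text{unknot})=\mathbb F[v]$. The blowup formula for $\widehat{HF}$ [OS4] says that $p(1)\ne0$ exactly when $\langle c_1(\tilde{\mathfrak s}),e\rangle=\pm1$. By (2.1), $p$ is homogeneous of degree $(\langle c_1(\tilde{\mathfrak s}),e\rangle-1)/2$. ∎

### 2.2. The transverse invariant

A *binding* is the binding of a supporting open book, and we use a page as its Seifert surface. A transverse knot is *braided* about a binding if it is positively transverse to the pages. We use the following facts.

- **(T1)** For a null-homologous knot, $\mathcal T(T)$ has Alexander grading $(sl(T)+1)/2$, and setting $v=1$ sends it to $\widehat c(\xi)$ [LOSS, OSt, BVV].
- **(T2)** For a connected binding $B$ of genus $g$, we have $sl(B)=2g-1$. The groups $HFL^-(B)$ and $\widehat{HFL}(B)$ vanish in gradings above $g$. In grading $g$ they are one-dimensional, generated by $\mathcal T(B)$ and $\widehat{\mathcal T}(B)$ [OS2, VV].
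- **(T3)** If $T$ is braided about $B$, then $\widehat{\mathcal T}(T\cup B)\neq0$ [TN1, Theorem 1.1].

Let $W$ be Weinstein, with Lyapunov function $f$. A surface $\Sigma$ is *ascending* if it misses the critical points of $f$, the function $f|_\Sigma$ is Morse, and the level curves of $f|_\Sigma$ are positively transverse away from its critical points. A critical point of $f|_\Sigma$ is *positive* if $T\Sigma$ is the oriented contact plane there.

**Theorem 2.2** ([JMZ, Theorem 1.2]). *If $\Sigma$ is ascending with positive critical points and has a $\mathbf w$-anti-arboreal decoration, then $\sum_{\mathfrak s}F_{W,\Sigma,\mathfrak s}$ sends $\mathcal T(T_+)$ to $\mathcal T(T_-)$.*

We need only the simplest such decorations, in which $\Sigma_{\mathbf w}$ consists of strips that run upward, miss the saddles, and merge.

The next lemma is a variant of [Gh, Theorem 2.13].

**Lemma 2.3.** *If $W$ is a strong symplectic cobordism whose negative end is Stein fillable, then $\widehat F_{W,\mathfrak s_\omega}(\widehat c(\xi_+))\ne0$.*

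*Proof.* Let $X_-$ be a Stein filling of $Y_-$. By [Gh, Lemma 2.12], $Y_+$ has a concave filling $X_+$ with $b^+>1$ whose mixed map, in the canonical $\mathrm{Spin}^c$ structure, sends the top generator of $HF^-(S^3)$ to $c^+(\xi_+)$. Glue these to $W$ to form a closed symplectic manifold $X$, with canonical $\mathrm{Spin}^c$ structure $\mathfrak k$.

Consider the coefficient of the bottom generator of $HF^+(S^3)$ in $F^+_{X_-,\mathfrak k}F^+_{W,\mathfrak k}(c^+(\xi_+))$. It is the sum of the closed invariants $\Phi_X(\mathfrak t)$ over those $\mathfrak t$ that differ from $\mathfrak k$ by classes dual to surfaces in $Y_\pm$. Since $\omega$ is exact on $Y_\pm$, all of these satisfy $c_1(\mathfrak t)\cdot[\omega]=c_1(\mathfrak k)\cdot[\omega]$. By [OS3, Theorem 1.1], the only nonzero term is then $\Phi_X(\mathfrak k)=1$. Thus $F^+_{W,\mathfrak s_\omega}(c^+(\xi_+))\neq0$, which implies the claim. ∎

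### 2.3. Forgetting a component

For a two-component link $L=K\cup K'$, let $\mathbf{HFL}^-(L)$ be the homology defined with separate variables $v_K$ and $v_{K'}$. Setting $v_K=1$ erases $z_K$ and leaves a diagram for $K'$ with a free basepoint $w_K$. Its homology is $HFL^-(K')\otimes\langle\Theta^+,\Theta^-\rangle$, where $\Theta^\pm$ have opposite Maslov parity. The free destabilization map kills $a\otimes\Theta^+$ and sends $a\otimes\Theta^-$ to $a$. Denote the composite of these two operations by
$$\pi_K:\mathbf{HFL}^-(L)\to HFL^-(K').$$

**Lemma 2.4.**

(a) *The maps $\pi_K$ intertwine the map of two disjoint concordances with the map of the remaining one.*

(b) *If $L$ is transverse, there is a class $\mathcal T(L)\in\mathbf{HFL}^-(L)$, represented by a single generator and specializing to $\widehat{\mathcal T}(L)$, with $\pi_K\mathcal T(L)=\mathcal T(K')$ and $\pi_{K'}\mathcal T(L)=\mathcal T(K)$.*

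*Proof.* (a) When $v_K=1$, the handle maps do not involve $z_K$, so we may place it next to $w_K$. This replaces $K$ by a small unknot and its concordance by a thin tube. Free destabilization is the map of a disk capping off that unknot. Capping the tube at its far end gives a disk isotopic to a small cap at its near end, so the claim follows from the composition law.

(b) Every transverse link is a sublink of a binding [BE]. After pushing $K$ and $K'$ off that binding, we may assume that both are one-strand braids. Let $(P,\{p,p'\},h)$ be the corresponding pointed open book.

The diagram of [BVV] lies on $P_{1/2}\cup-P_0$. It is built from arcs that cut $P$ into two disks, each containing one marked point. The basepoints $\mathbf w$ and the distinguished generator $\mathbf x$ lie in $P_{1/2}$, while $\mathbf z$ lies in $P_0$. The monodromy affects only the $\beta$-curves in $P_0$. The class $\mathcal T(L)=[\mathbf x]$ is preserved by changes of arcs and by isotopies of the $\beta$-curves in $P_0$ [BVV, §3].

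Choose the first arc to cut off a half-disk containing $p$. Once $z_K$ is erased, we may isotope $h$, relative to $\partial P\cup p'$, to be the identity on this half-disk. The diagram is then a free stabilization of the corresponding diagram for $K'$, and $\mathbf x=\mathbf x'\times\Theta^-$. So $\pi_K\mathcal T(L)=\mathcal T(K')$. The other equality is symmetric. ∎

### 2.4. Approximately holomorphic sections

**Theorem 2.5** ([Mo, §1 and §2.2]). *Let $(X,\omega,J)$ be almost Kähler, not necessarily compact, and let $Q\to X$ be a Hermitian line bundle with a connection of curvature $-2\pi i\omega$. Let $Z_1,\dots,Z_m$ be compact submanifolds. There are $C,\eta>0$ such that, for all large $k$, the bundle $Q^k$ has a section $s$ with the following properties.*

1. *$|\nabla^js|\le Ck^{j/2}$ for $j\le2$, and $|\nabla^j\bar\partial s|\le Ck^{j/2}$ for $j\le1$.*
2. *At points of $Z_i$ where $|s|\le\eta$, the restriction of $\nabla s$ to $TZ_i$ has a right inverse of norm at most $(\eta\sqrt k)^{-1}$. If $Z_i$ is a real hypersurface, the same holds for the restriction to $TZ_i\cap JTZ_i$.*

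Mohsen's theorem makes a given section transverse along one submanifold by an arbitrarily small perturbation, and we have applied it $m$ times. The $Z_i$ may have boundary, since such a submanifold lies in its double, which embeds in $X\times\mathbb C$.

## 3. Two symplectic constructions

### 3.1. One-handles along a transverse link

Near a transverse link $L\subset Y$, we can choose a contact form $\alpha$ and coordinates on the symplectization so that
$$\lambda=x\,d\varphi+y\,d\theta,\qquad Y=\{x+y=a\},\qquad a>0.\tag{3.1}$$
Here $\varphi$ runs along $L$, and $\sqrt y\,e^{i\theta}$ is a normal coordinate. A binding is *normalized* if, in addition, $\theta$ is the open book map and $d\theta\wedge d\alpha>0$ off the binding.

Let $(S,\beta)$ be a 2-dimensional Weinstein cobordism obtained by attaching 1-handles to a short cylinder over $L$. Let $H(L,S)$ be the union of a collar $[0,\delta]\times Y$ and $S\times\{y\le\epsilon\}$, with Liouville form $\beta+y\,d\theta$ on the second piece. We tilt the face over $\partial_+S$ into the form (3.1) and round the corners.

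The Liouville field points outward along all upper faces, and its zeros are the saddles of $S$. So $H(L,S)$ is a Weinstein cobordism made of 1-handles, and $S$ is a symplectic cobordism in it. The first cohomology of $H(L,S)$ surjects onto that of either end. If $L$ is null-homologous, then so is $\partial_+S$.

If $L$ is a normalized binding with page $P$, then $\partial_+S$ is a normalized binding with page $P\cup S$. Indeed, on $S\times\{y=\epsilon\}$ the Reeb field is a positive multiple of $\partial_\theta$. Near the corners, the upper boundary lies over a curve in the $(x,y)$-plane along which $x$ increases toward the binding, and this is the condition $d\theta\wedge d\alpha>0$. Knots braided about $L$ remain braided.

**Lemma 3.1.** *In $H(L,S)$, the map for $\mathfrak s_\omega$ preserves $\mathcal T$ for each of the following surfaces:*

1. *$S$, when $\partial_+S$ is connected and $S_{\mathbf w}$ consists of strips that avoid the handles and merge into one strip near the top;*
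2. *the product concordance over a transverse knot away from $L$.*

*Proof.* Choose a Lyapunov function $f$ of the form $f_S+y$ near each zero. A symplectic surface tangent to the Liouville field meets the levels of $f$ in positive transverse curves, so the second surface is ascending.

For the first, we need only move $S$ off the zeros. Replace it by the graph $\sqrt y\,e^{i\theta}=\zeta$ of a small real function $\zeta$, supported near the saddles and equal to a nonzero constant close to them. On the graph, $\lambda$ restricts to $\beta$, and $f$ restricts to $f_S+\zeta^2$ near the saddles. So the graph is ascending with positive critical points.

Now apply Theorem 2.2. Only $\mathfrak s_\omega$ contributes, because a $\mathrm{Spin}^c$ structure on $H(L,S)$ is determined by its restriction to the upper boundary. ∎

We can attach $H(L,S)$ to the top of a strong cobordism. We can also remove such a piece from the bottom, as follows. Let $\Sigma\subset W$ be a symplectic cobordism. Take disjoint arcs in $\Sigma$ that end on $\partial_-\Sigma$ and follow the Liouville flow near their ends, and let $S$ be a thin neighborhood of $\partial_-\Sigma$ and these arcs. Extend $\lambda|_\Sigma$ to a primitive on $S$ for which each arc is the stable manifold of a saddle. The symplectic neighborhood theorem then embeds $H(\partial_-\Sigma,S)$ as a neighborhood of $Y_-\cup S$. Its complement is a strong cobordism containing the symplectic cobordism $\Sigma\smallsetminus S$.

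### 3.2. A surface between bindings

The primitive $\lambda$ near $\partial W$ determines a relative class $[\omega]\in H^2(W,\partial W;\mathbb R)$.

**Proposition 3.2.** *Let $\Sigma\subset W$ be a symplectic concordance from $T_-$ to $T_+$, and suppose $[\omega]$ is integral. After attaching collars, $W$ contains a symplectic cobordism $D$ such that:*

1. *its ends $B_\pm$ are normalized bindings, about which $T_\pm$ are braided;*
2. *$D$ meets $\Sigma$ transversely and positively;*
3. *every component of $D$ meets $Y_+$;*
4. *$\widehat D$ is Poincaré dual to $k[\omega]$ for some $k>0$.*

*Proof.* Attach cylindrical ends to $W$, and choose contact forms for which $T_\pm$ are Reeb orbits. Choose a compatible $J$ that is cylindrical on the ends and makes $\Sigma$ holomorphic. There is a line bundle $Q$ as in Theorem 2.5, trivialized on the ends with connection $d-2\pi i\lambda$.

Let $W^+=W\cup([0,1]\times Y_+)$. Apply Theorem 2.5 to $W^+$, its two boundary components, $Y_+$, $\Sigma$ and $T_\pm$. Put $D^+=s^{-1}(0)\cap W^+$ and $D=D^+\cap W$. For large $k$, the estimates make $\nabla s$ nearly complex linear along $D^+$. So $D$ is symplectic and (2) holds. Also $|s|>\eta$ on $T_\pm$, since a line cannot surject onto $\mathbb C$.

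*The open books.* On $Y_\pm$, regard $s$ as a function and put $\theta=\arg s$. The Reeb field $R$ satisfies $ds(R)=2\pi iks+O(\sqrt k)$. Hence $d\theta(R)>0$ wherever $|s|\ge\eta/2$. In particular, this holds along $T_\pm$. The zero set $B_\pm$ is nonempty, since otherwise $d\theta\wedge d\alpha$ would be an exact volume form.

On $\{|s|\le\eta\}$, the map $ds|_\xi$ is an orientation-preserving isomorphism. So $s$ is a circle bundle projection there, and $\xi$ is a connection on it. Parallel transport along rays gives a coordinate $\varphi$ with
$$\alpha=q\,(d\varphi+\rho\,d\theta),\qquad q>0.$$
By the contact condition, $\rho$ increases along rays and $\rho/|s|^2$ is smooth and positive. In the coordinates $(\varphi,\rho,\theta)$, the condition $d\theta\wedge d\alpha>0$ reads $\partial_\rho q<0$, and it holds where $|s|\geq\eta/2$.

For large $a$, replace $q$ by $a/(1+\rho)$ on $\{|s|\le\eta/2\}$, interpolating with a monotone cutoff. Then $\partial_\rho q<0$ throughout, and $x=q$, $y=q\rho$ give (3.1). So $B_\pm$ are normalized bindings for these new contact forms.

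To make $D$ cylindrical near the ends, write it there as a family of transverse links $\gamma_t$. Replace $\gamma_t$ by $\gamma_{\sigma(t)}$, where $0\le\sigma'\le1$ and $\sigma$ is eventually zero. The area density is a positive multiple of $\alpha(\gamma')+\sigma'\,d\alpha(\dot\gamma,\gamma')$. This is positive for $\sigma'=0$ and for $\sigma'=1$, hence in between. This proves (1).

For (4), extend $s$ over collars by adding a growing positive constant, until it no longer vanishes. Its zero set is then $D$ closed up by pages, and it is dual to the relative Chern class $k[\omega]$.

*The components.* We prove (3) by a form of the Lefschetz hyperplane argument. Let $r$ be the distance to $\partial W^+$. Fix a compactly supported function $\psi\ge0$ on $[0,\infty)$ with $|\psi''|\le1$ and $\psi(0)>2\log(C/\eta)$. On $W^+\smallsetminus D^+$, consider
$$f=\log|s|^2+\psi(\sqrt k\,r).$$
At a critical point of $f$ we have $|d\log|s|^2|=O(\sqrt k)$, and therefore $|\nabla s|\le C'(\sqrt k\,|s|+1)$. By transversality, $|s|$ is bounded below at such points, independently of $k$. The curvature formula and the estimates on $s$ then give, for every unit vector $u$,
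$$\operatorname{Hess}f(u,u)+\operatorname{Hess}f(Ju,Ju)\le-4\pi k+k+O(\sqrt k)<0.$$
Every real 3-plane contains a complex line, so the Hessian has at least two negative eigenvalues.

At points of $\partial W^+$ where $f\le\log C^2$, we have $|s|<\eta$, so $f|_{\partial W^+}$ has no critical points there. It follows that $D^+\cup\{f\le\log C^2\}$ is obtained from a tubular neighborhood of $D^+$ by attaching cells of dimension at least two. This set contains the connected region $W_0$ obtained from $W^+$ by deleting collars of width $O(k^{-1/2})$. Hence at most one component of $D^+$ meets $W_0$.

Suppose a component of $D$ misses $Y_+$. It is then a component of $D^+$. It cannot lie in the bottom collar, where Stokes' theorem would give it nonpositive area. So it meets $W_0$. But a component of $D^+$ through a point of $B_+$ also meets $W_0$, a contradiction. ∎

## 4. Concordances between bindings

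**Proposition 4.1.** *Let $D\subset W$ be a symplectic concordance between normalized connected bindings $B_\pm$ of genera $g_\pm>0$. If $\widehat D^2>0$, then $F_{W,D,\mathfrak s_\omega}(\mathcal T(B_+))=\mathcal T(B_-)$.*

The idea is to add boundary Dehn twists to both open books at once by a surgery along $D$. This makes the negative end fillable without changing the map in the top Alexander grading.

*Proof.* By (T2) and (2.2), it suffices to show that $\widehat F_{W,D,\mathfrak s_\omega}(\widehat{\mathcal T}(B_+))\ne0$.

*Step 1: a toric neighborhood.* Blow up symplectically at $\widehat D^2$ points of $D$. By Lemma 2.1, this does not change the map. We may therefore assume that $\widehat D^2=0$ and that there is an exceptional class $e$ with $D\cdot e=\langle c_1(\omega),e\rangle=1$. Lemma 2.1 also gives
$$\widehat F_{W,D,\mathfrak s}=0\quad\text{unless}\quad\langle c_1(\mathfrak s),e\rangle=1.\tag{4.1}$$

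Since $\widehat D^2=0$, the two page framings extend to a framing of $D$. So $D$ has a toric neighborhood $N$, with $\omega=dx\wedge d\varphi+dy\wedge d\theta$ and moment polygon
$$\{a\le x+y\le b,\ 0\le y\le\epsilon\},$$
in which $\theta$ is the open book map at both ends. The given primitive is $x\,d\varphi+y\,d\theta$ near $Y_-$. Near $Y_+$ it is $(x+c)\,d\varphi+y\,d\theta$, for a constant $c$ with $b+c>0$. Let $E$ be the closure of $W\smallsetminus N$.

*Step 2: surgery along $D$.* Let $h_\pm$ be the monodromies, and let $\tau$ denote the right-handed boundary twist. It is central, and by the chain relation it is a positive product of nonseparating twists in which any given one occurs. So we can choose $n>0$ such that $h_-\tau^n$ is a positive product of nonseparating twists.

Fix $\kappa>\max(nb,-nc)$. Replace $N$ by the toric manifold $N'$ with polygon
$$\{a\le x+y\le b,\ nx-\kappa\le y\le\epsilon\},$$
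where the circle $\partial_\theta-n\partial_\varphi$ is collapsed over the lower edge. This gives a symplectic manifold $(W',\omega')=E\cup N'$, containing a symplectic annulus $D'$ over that edge.

Near the negative and positive ends, respectively, use the primitives
$$\lambda+\kappa\,d\theta\qquad\text{and}\qquad\lambda+(\kappa+nc)\,d\theta.$$
On $E$ they restrict to contact forms, because $d\theta\wedge d\alpha>0$. On $N'$ they equal $x'\,d\varphi'+y'\,d\theta$, where
$$\varphi'=\varphi+n\theta,\qquad y'=y+\kappa-nx,$$
and $x'$ is $x$ or $x+c$. So they extend smoothly over $D'=\{y'=0\}$. On each end, $(n+1)x'+y'$ is a positive constant. Hence they restrict to contact forms on $N'$ as well, with Reeb fields positively transverse to the levels of $\theta$.

Thus $W'$ is a strong cobordism, and $D'$ is a symplectic concordance between bindings $B'_\pm$. Its ends $Y'_\pm$ are obtained by $-1/n$ surgery on $B_\pm$, so their monodromies are $h_\pm\tau^n$. In particular, $Y'_-$ is Stein fillable. Lemma 2.3 and (T1) show that $F_{W',D',\mathfrak s_{\omega'}}(\mathcal T(B'_+))\neq0$. By (2.2) and (T2),
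$$\widehat F_{W',D',\mathfrak s_{\omega'}}(\widehat{\mathcal T}(B'_+))=\widehat{\mathcal T}(B'_-).\tag{4.2}$$

*Step 3: comparing $W$ and $W'$.* Let $V_\pm$ be the smooth cobordism from $Y_\pm$ to $Y'_\pm$ given by 2-handles along $n$ pushoffs of $B_\pm$ into pages, each framed $-1$ relative to the page. It contains a product concordance from $B_\pm$ to $B'_\pm$. These handles are attached inside the solid tori $N\cap Y_\pm$. Since $N$ is a product, we can slide them from one end to the other. This gives a diffeomorphism
$$X:=W\cup V_+\cong V_-\cup W'$$
that matches the concordances and identifies the two copies of $E$ up to isotopy. We use it to choose the decoration of $D'$.

The attaching curves miss a page, so by (2.1) all maps of $V_\pm$ preserve the Alexander grading. We claim that the sum of the hat maps of $V_-$ is an isomorphism in grading $g_-$. For each handle, this sum lies in a surgery exact triangle [OS1, §8]. The third term is the knot Floer homology of the binding after page-framed surgery on the pushoff. There the binding is an unknot, and the page is homologous to a disk plus a closed surface of genus $g_-$. By the adjunction inequality, the third term is supported in gradings at most $g_--1$. This proves the claim.

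*Step 4: the $\mathrm{Spin}^c$ structure.* By (4.2), the claim and the composition law, some $\mathfrak t$ on $X$ with $\mathfrak t|_{W'}=\mathfrak s_{\omega'}$ satisfies $\widehat F_{X,\mathfrak t}(\widehat{\mathcal T}(B'_+))\neq0$. The attaching curves of $V_+$ are null-homologous, so $H^1(V_+)\to H^1(Y_+)$ is onto. Hence
$$\widehat F_{X,\mathfrak t}=\widehat F_{W,D,\mathfrak s}\circ\widehat F_{V_+,\mathfrak t},\qquad\mathfrak s=\mathfrak t|_W.$$
Since $\widehat F_{V_+,\mathfrak t}$ preserves the grading, (T2) gives $\widehat F_{W,D,\mathfrak s}(\widehat{\mathcal T}(B_+))\ne0$.

Finally, $\omega=\omega'$ on $E$, so $\mathfrak s$ and $\mathfrak s_\omega$ agree on $E$. Therefore $\mathfrak s=\mathfrak s_\omega+j\,PD[D]$ for some integer $j$. Then $\langle c_1(\mathfrak s),e\rangle=1+2j$, and (4.1) forces $j=0$. ∎

## 5. Functoriality of the transverse invariant

### 5.1. A braid together with its axis

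Let $B$ be a connected binding of genus $g$, let $T$ be a null-homologous knot braided about $B$, and put $L=T\cup B$. Let $A_T$ be the Alexander grading of the diagram for $T$ obtained by erasing $z_B$. Define $A_B$ symmetrically.

**Lemma 5.1.** *The class $\mathcal T(L)$ has bigrading $(A_T,A_B)=\big((sl(T)+1)/2,\ g\big)$. It is the only element $u\in\mathbf{HFL}^-(L)$ of this bigrading that is homogeneous for the mod 2 Maslov grading and satisfies $\pi_T(u)\ne0$.*

*Proof.* By Lemma 2.4 and (T2), $\pi_T\mathcal T(L)=\mathcal T(B)\ne0$. So $A_B(\mathcal T(L))=g$.

Let $\ell>0$ be the linking number of $T$ and $B$. The symmetric Alexander gradings of the link are $A_T+\varepsilon\ell/2$ and $A_B+\varepsilon\ell/2$, for a sign $\varepsilon$ that depends only on conventions [OS5]. Let $S$ be a pair of pants joining the two components, and let $L'=\partial_+S$ be the resulting knot in the upper boundary of $H(L,S)$. By Lemma 3.1 and (2.1), a map of degree zero sends $\widehat{\mathcal T}(L')$ to $\widehat{\mathcal T}(L)$, which is nonzero by (T3). Since $sl(L')=sl(T)+sl(B)+2\ell+1$, (T1) shows that $\mathcal T(L)$ satisfies
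$$A_T+A_B+\varepsilon\ell=\tfrac12(sl(T)+1)+g+\ell.$$
For the positive Hopf link, Lemma 2.4 gives $A_T=A_B=0$, so $\varepsilon=1$. This proves the first assertion.

For the second, decompose the sutured exterior of $L$ along a page punctured $\ell$ times by $T$. The result is a product sutured manifold with two extra parallel sutures, and its sutured Floer homology has rank two. By the decomposition theorem and adjunction inequality of [J1, J2], this is the extremal part of $\widehat{HFL}(L)$ with respect to the punctured page. That surface has Euler characteristic $1-2g-\ell$ and crosses the sutures twice, so the extremal symmetric gradings are $\pm(g+\ell/2)$. Thus $\widehat{HFL}(L)$ vanishes for $A_B>g$ and has rank two for $A_B=g$.

Let $M$ be the summand of $\mathbf{HFL}^-(L)$ with $A_B=g$. By the vanishing just proved, $M$ can be computed with $v_B=0$. It is then the homology of a finitely generated free graded complex over $\mathbb F[v_T]$. Setting $v_T=0$ in this complex gives homology of rank two. Setting $v_T=1$ gives
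$$\widehat{HFL}(B,g)\otimes\langle\Theta^+,\Theta^-\rangle,$$
which also has rank two. Therefore $M$ is free of rank two, and $M/(v_T-1)=\langle\Theta^+,\Theta^-\rangle$.

An element of pure parity with $\pi_T(u)\ne0$ must reduce to $\Theta^-$. So $u$ and $\mathcal T(L)$ have the same reduction. On a free graded module, reduction modulo $v_T-1$ is injective in each grading. Hence $u=\mathcal T(L)$. ∎

### 5.2. Proof of Theorem 1.1

It suffices to treat the minus version, since the hat version follows by setting $v=0$.

In Steps 1–3 we split off or attach pieces whose first cohomology surjects onto that of the gluing boundary. The maps for the canonical $\mathrm{Spin}^c$ structures therefore compose with no additional terms. So we may attach to the top, or remove from the bottom, any such piece for which the theorem is known.

*Step 1: reduction to a concordance.* Attach $H(T_+,S)$ to the top, with $\partial_+S$ connected and $S$ decorated as in Lemma 3.1. Now $\Sigma$ is connected, $T_+$ is a knot, and $\Sigma_{\mathbf w}$ is a single disk.

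A regular neighborhood of $\Sigma_{\mathbf w}\cup T_+$ in $\Sigma$ is an annulus. Each component of its complement meets $T_-$, and is obtained from a collar of its arcs in $T_-$ by attaching 1-handles. The cores of these handles miss $\Sigma_{\mathbf w}$ and cut $\Sigma$ into an annulus. Let $S'$ be a thin neighborhood of $T_-$ and these cores. After an isotopy of the decoration, all branching of $\Sigma_{\mathbf w}$ occurs near the top of $S'$.

Remove $H(T_-,S')$ from the bottom. By Lemma 3.1, we may now assume that $\Sigma$ is a concordance between null-homologous knots.

*Step 2: reduction to $[\omega]^2>0$.* Let $V$ be the Weinstein cobordism obtained by attaching a 2-handle to $Y_+$ along a Legendrian $T_{2,5}$ with $tb=3$, inside a Darboux ball disjoint from $T_+$. It contains the cylinder over $T_+$, and a closed surface of square $2$ disjoint from that cylinder. Add to the symplectic form a small multiple of a Thom form of this surface. The relative symplectic class of $V$ then has positive square.

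Scale $V$ by a large constant and attach it to $W$, with a piece of symplectization in between. The relative class of $W\cup V$ also has positive square. The theorem for $V$ and for $W\cup V$ implies the theorem for $W$. So we may assume $[\omega]^2>0$.

A small perturbation of $\omega$ in the interior, followed by a rescaling, makes $[\omega]$ integral. This keeps $\Sigma$ symplectic and does not change $\mathfrak s_\omega$.

*Step 3: the second concordance.* Take $D$ from Proposition 3.2, so that $\widehat D^2=k^2[\omega]^2>0$. Attach $H(B_+,S)$ to the top, where $S$ is connected, has positive genus, and has connected upper boundary. By Proposition 3.2(3), this makes $D$ connected.

Choose arcs that cut $D$ into an annulus and miss the finite set $D\cap\Sigma$. Remove the corresponding piece $H(B_-,S')$ from the bottom. In both pieces $\Sigma$ is a product concordance, so Lemma 3.1 applies. Neither operation changes $\widehat D^2$, because the new pages are the unions of the old pages with $S$ and $S'$.

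Now $D$ satisfies the hypotheses of Proposition 4.1. It still meets $\Sigma$ transversely and positively, and $T_\pm$ are still braided about $B_\pm$.

*Step 4: conclusion.* Blow up smoothly at the points of $\Sigma\cap D$, obtaining disjoint concordances $\widetilde\Sigma,\widetilde D\subset\widetilde W$. Because the intersections are positive, each exceptional class $e$ can be oriented so that $\widetilde\Sigma\cdot e=\widetilde D\cdot e=1$. Extend $\mathfrak s_\omega$ to $\tilde{\mathfrak s}$ with $\langle c_1(\tilde{\mathfrak s}),e\rangle=1$ for every $e$. Put $L_\pm=T_\pm\cup B_\pm$, and let
$$G:\mathbf{HFL}^-(L_+)\to\mathbf{HFL}^-(L_-)$$
be the map of $(\widetilde W,\widetilde\Sigma\cup\widetilde D,\tilde{\mathfrak s})$. Lemmas 2.1 and 2.4 give
$$\pi_T\circ G=F_{W,D,\mathfrak s_\omega}\circ\pi_T,\qquad\pi_B\circ G=F_{W,\Sigma,\mathfrak s_\omega}\circ\pi_B.\tag{5.1}$$

The map $G$ is homogeneous for the mod 2 Maslov grading. Its $A_T$ and $A_B$ degrees are given by (2.1) for $\widetilde\Sigma$ and $\widetilde D$, respectively. The blowups do not change these numbers, so they are given by (2.2) for $\Sigma$ and $D$. By Lemma 5.1, the class $u=G(\mathcal T(L_+))$ thus has the same bigrading as $\mathcal T(L_-)$.

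By (5.1), Lemma 2.4 and Proposition 4.1,
$$\pi_T(u)=F_{W,D,\mathfrak s_\omega}(\mathcal T(B_+))=\mathcal T(B_-)\ne0.$$
Lemma 5.1 now shows that $u=\mathcal T(L_-)$. Applying $\pi_B$ and using (5.1) gives
$$F_{W,\Sigma,\mathfrak s_\omega}(\mathcal T(T_+))=\pi_B\mathcal T(L_-)=\mathcal T(T_-).\qquad\blacksquare$$

## 6. Lagrangian cobordisms and contact invariants

*Proof of Corollary 1.2.* We perturb $L$ to a symplectic surface, as in [CGHS]. Identify a neighborhood of $L$ with a neighborhood of the zero section in $T^*L$, compatibly with standard neighborhoods of the cylindrical ends. Let $(t,q)$ be oriented coordinates on those ends.

Every component of $L$ has a positive end. So, for large $c$, there is a 1-form $\beta$ on $L$ with $d\beta>0$ that equals $e^t\,dq$ on the negative ends and $c\,e^t\,dq$ on the positive ends. For small $\epsilon>0$, the graph of $\epsilon\beta$ is a symplectic cobordism between the positive transverse pushoffs of $\Lambda_\pm$. It is smoothly isotopic to $L$, so Theorem 1.1 gives the first assertion.

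For knots, [BS2] provides an isomorphism from $\widehat{HFK}$, tensored with the Novikov field, to $\underline{KHM}$, which sends the hat LOSS invariant to $\mathcal L$. The second assertion follows. ∎

*Proof of Corollary 1.3.* By [BVV], there are isomorphisms identifying $\widehat\lambda^+(\Lambda)$ and $\widehat\lambda^-(\Lambda)$ with the hat LOSS invariants of $\Lambda$ and $-\Lambda$. Apply Corollary 1.2 to the cobordism with each of its two orientations. ∎

**Example 6.1.** For every $g\ge0$, [BLW, Theorem 1.6] gives Legendrian knots $\Lambda_\pm$ that cobound a smooth surface of genus $g$ and satisfy $tb(\Lambda_+)-tb(\Lambda_-)=2g$ and $r(\Lambda_+)=r(\Lambda_-)$. They have $\widehat\lambda^+(\Lambda_+)=0$ and $\widehat\lambda^+(\Lambda_-)\ne0$, which rules out decomposable cobordisms by [BLW]. Corollary 1.3 rules out every connected oriented Lagrangian cobordism from $\Lambda_-$ to $\Lambda_+$.

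*Proof of Corollary 1.4.* Isotope the path so that it is embedded and follows the Liouville flow near its ends. A neighborhood of it is symplectomorphic to a neighborhood of a flow segment in the symplectization of $(\mathbb R^3,\xi_{std})$, with the Liouville forms matching near the ends. The cylinder over a small transverse unknot is then a symplectic concordance along the path. Apply Theorem 1.1 to it, set $v=1$, and use (T1). The statement for $c^+$ follows because the natural map $\widehat{HF}\to HF^+$ commutes with cobordism maps. ∎

## References

- [BE] J. Baldwin and J. Etnyre, *Admissible transverse surgery does not preserve tightness*, Math. Ann. 357 (2013).
- [BLW] J. Baldwin, T. Lidman and C.-M. M. Wong, *Lagrangian cobordisms and Legendrian invariants in knot Floer homology*, arXiv:1907.09654.
- [BS1] J. Baldwin and S. Sivek, *Invariants of Legendrian and transverse knots in monopole knot homology*, arXiv:1405.3275.
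- [BS2] J. Baldwin and S. Sivek, *On the equivalence of contact invariants in sutured Floer homology theories*, arXiv:1601.04973.
- [BVV] J. Baldwin, D. S. Vela-Vick and V. Vértesi, *On the equivalence of Legendrian and transverse invariants in knot Floer homology*, Geom. Topol. 17 (2013).
- [CGHS] C. Cao, N. Gallup, K. Hayden and J. Sabloff, *Topologically distinct Lagrangian and symplectic fillings*, Math. Res. Lett. 21 (2014).
- [Do] S. Donaldson, *Symplectic submanifolds and almost-complex geometry*, J. Differential Geom. 44 (1996).
- [Ec] M. Echeverria, *Naturality of the contact invariant in monopole Floer homology under strong symplectic cobordisms*, arXiv:1808.06564.
- [Ga] D. Gay, *Symplectic 2-handles and transverse links*, Trans. Amer. Math. Soc. 354 (2002).
- [Gh] P. Ghiggini, *Ozsváth–Szabó invariants and fillability of contact structures*, arXiv:math/0403367.
- [Gi] E. Giroux, *Géométrie de contact: de la dimension trois vers les dimensions supérieures*, Proc. ICM 2002.
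- [GJ] M. Golla and A. Juhász, *Functoriality of the EH class and the LOSS invariant under Lagrangian concordances*, Algebr. Geom. Topol. 19 (2019).
- [HT] M. Hedden and L. Tovstopyat-Nelip, *On naturality of the Ozsváth–Szabó contact invariant*, arXiv:2103.06396.
- [Ii] N. Iida, *The three-dimensional symplectization question for small Seifert L-spaces and further classes*, arXiv:2609.29534.
- [J1] A. Juhász, *Floer homology and surface decompositions*, Geom. Topol. 12 (2008).
- [J2] A. Juhász, *The sutured Floer homology polytope and taut depth-one foliations*, Geom. Topol. 14 (2010).
- [JMZ] A. Juhász, M. Miller and I. Zemke, *Transverse invariants and exotic surfaces in the 4-ball*, arXiv:2001.07191.
- [LOSS] P. Lisca, P. Ozsváth, A. Stipsicz and Z. Szabó, *Heegaard Floer invariants of Legendrian knots in contact three-manifolds*, J. Eur. Math. Soc. 11 (2009).
- [Mo] J.-P. Mohsen, *Transversalité quantitative en géométrie symplectique: sous-variétés et hypersurfaces*, arXiv:1307.0837.
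- [OS1] P. Ozsváth and Z. Szabó, *Holomorphic disks and knot invariants*, Adv. Math. 186 (2004).
- [OS2] P. Ozsváth and Z. Szabó, *Heegaard Floer homology and contact structures*, Duke Math. J. 129 (2005).
- [OS3] P. Ozsváth and Z. Szabó, *Holomorphic triangle invariants and the symplectic four-manifolds*, Duke Math. J. 121 (2004).
- [OS4] P. Ozsváth and Z. Szabó, *Holomorphic triangles and invariants for smooth four-manifolds*, Adv. Math. 202 (2006).
- [OS5] P. Ozsváth and Z. Szabó, *Holomorphic disks, link invariants and the multi-variable Alexander polynomial*, Algebr. Geom. Topol. 8 (2008).
- [OSt] P. Ozsváth and A. Stipsicz, *Contact surgeries and the transverse invariant in knot Floer homology*, J. Inst. Math. Jussieu 9 (2010).
- [Pr] F. Presas, *Submanifolds of symplectic manifolds with contact border*, arXiv:math/0007037.
- [TN1] L. Tovstopyat-Nelip, *On the transverse invariant and braid dynamics*, arXiv:1805.08163.
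- [TN2] L. Tovstopyat-Nelip, *Quasipositive surfaces and decomposable Lagrangians*, arXiv:2006.14585.
- [VV] D. S. Vela-Vick, *On the transverse invariant for bindings of open books*, arXiv:0806.1729.
- [Z1] I. Zemke, *Link cobordisms and functoriality in link Floer homology*, J. Topol. 12 (2019).
- [Z2] I. Zemke, *Link cobordisms and absolute gradings on link Floer homology*, arXiv:1701.03454.
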